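\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of the local $Tb$ Theorem]{A short proof of the local $Tb$ Theorem
for standard Calder\'on-Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Hofmann's local $Tb$ Theorem for singular integrals with standard
kernels, including the endpoint case of $L^2$ test functions due to Auscher and Yang.
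After the usual reduction by the $T1$ theorem, every term is controlled by the increments of
one bounded $\mathbb{C}^6$-valued function on the dyadic cubes. This function is a martingale
except at the stopping cubes, so its squared increments are summed by telescoping.
\end{abstract}

\maketitle

\section{Introduction\label{s1}}

Let $K(x,y)$ be a kernel on $\R^n\times\R^n$ which obeys, for some $\alpha>0$, the
Calder\'on-Zygmund estimates
\begin{subequations}\label{eq:CZ}
\begin{equation}\label{eq:size}
|K(x,y)|\leq \frac{C}{|x-y|^n},
\end{equation}
\begin{equation}\label{eq:smooth}
|K(x,y+h)-K(x,y)|+|K(x+h,y)-K(x,y)|\leq \frac{C|h|^\alpha}{|x-y|^{n+\alpha}},
\quad |x-y|>2|h|.
\end{equation}
\end{subequations}
A singular integral operator associated to $K$ is a continuous linear map $T$ from
$C_0^\infty(\R^n)$ to distributions such that
$$\langle T\varphi,\psi\rangle=\iint K(x,y)\varphi(y)\psi(x)\,dy\,dx$$
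when $\varphi$ and $\psi$ have disjoint supports. The pairing is bilinear, and $T^{\tr}$ is
the transpose of $T$. As in \cite{H} and \cite{AY}, we work with truncated operators: $K$ is
bounded, and $T$ is understood to be the integral operator with kernel $K$. The formula above
then holds for all integrable $\varphi$ and $\psi$.

We shall need the classical inequality of Hardy type
\begin{equation}\label{eq:hardy}
\int_{Q^c}\int_Q\frac{|\varphi(y)|\,|\psi(x)|}{|x-y|^n}\,dy\,dx
\leq C_n\|\varphi\|_{L^2(Q)}\|\psi\|_{L^2(Q^c)},
\end{equation}
valid for every cube $Q$. To see it, cover $Q^c$ by $2n$ half-spaces that miss the interior
of $Q$. For each of them, choose coordinates in which $x=(s,x')$ and $y=(-t,y')$ with $s,t>0$.
Since $\int_{\R^{n-1}}|x-y|^{-n}dx'=c_n/(s+t)$, Young's inequality in $x',y'$ reduces
\eqref{eq:hardy} to Hilbert's inequality for the kernel $1/(s+t)$ on $L^2(0,\infty)$.

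Local $Tb$ theorems originate with Christ \cite{Ch}, who required the test functions and their
images to be bounded. Auscher, Hofmann, Muscalu, Tao and Thiele \cite{AHMTT} weakened this to
integral bounds for ``perfect dyadic'' kernels. For standard kernels, the following result was
proved by Hofmann \cite{H} when $q>2$, and by Auscher and Yang \cite{AY} when $q=2$.

\begin{theorem}\label{t:main}
Let $T$ be a singular integral operator whose kernel satisfies \eqref{eq:CZ} and belongs to
$L^\infty(\R^n\times\R^n)$, and let $q\geq2$. Assume that each dyadic cube $Q$ supports two
functions $b^1_Q$, $b^2_Q$ with
\begin{enumerate}
\item[(i)] \qquad $\int_Q\left(|b^1_Q|^q+|b^2_Q|^q\right)\leq C|Q|$,
\item[(ii)] \qquad $\int_Q\left(|Tb^1_Q|^2+|T^{\tr}b^2_Q|^2\right)\leq C|Q|$,
\item[(iii)] \qquad $\Re e\int_Qb^i_Q\geq |Q|/C$ for $i=1,2$.
\end{enumerate}
Then $T$ is bounded on $L^2(\R^n)$. Its norm is controlled by $n$, $\alpha$ and the constants
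in \eqref{eq:CZ} and {\rm(i)--(iii)}, and so does not depend on $\|K\|_\infty$.
\end{theorem}

Several proofs are known. The one in \cite{H} adapts that of \cite{AHMTT}, with two nested
stopping times and an absorption argument for each. In \cite{AY}, $T$ is written as a bounded
operator plus a perfect dyadic one, and the theorem of \cite{AHMTT} is applied to the latter.
Lacey and V\"ah\"akangas \cite{LV1} reproved that theorem by means of an inequality for twisted
martingale transforms. Direct proofs were given by Auscher and Routin \cite{AR}, using adapted
Haar functions, and by Lacey and V\"ah\"akangas \cite{LV2}, using random grids. Hyt\"onen and
Nazarov \cite{HN} pass to bounded test functions by suppressing the kernel. These papers, apart
from \cite{H}, also treat other exponents, which we do not consider. See \cite{MMP} for recent
work on general measures and further references.

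Apart from the $T1$ theorem, the proof below uses only \eqref{eq:hardy}, the weak $(1,1)$ bound
for the maximal function, and Lebesgue's differentiation theorem. It needs no square function or
transform inequality for adapted martingales, no Carleson embedding, no dyadic model operator,
no random grid and no absorption. We attach to each dyadic cube a bounded vector of six averages,
and use it to define a distance between cubes. The change in the bilinear form of $T$ from one
scale to the next is at most quadratic in this distance. That holds for the paraproduct terms as
well, because the averages of $b^2\,Tb^1$ and $b^1\,T^{\tr}b^2$ are among the six. The cubes
that we pair always have the same size, so \eqref{eq:hardy} suffices and $q=2$ costs nothing
extra.

What we believe to be new is this use of a single distance. The framework is borrowed, and the
closest earlier arguments are those of \cite{AR} and \cite{LV1}. Adapted averages come from
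\cite{CJS}. The telescoping identity \eqref{eq:bcr} is that of \cite{BCR} and \cite{F}, and was
applied to adapted averages in \cite{AR}. The stopping time is a standard one (see \cite{Ch},
\cite{AHMTT}). We iterate it, test on bounded functions, and charge a unit cost to each cube
with a stopping child, as is done in \cite{LV1}. Lemma~\ref{l:tree} is a metric form of familiar
bounds for differences of neighboring averages (compare \cite{F}, \cite{AY}, \cite{H}), and
Lemma~\ref{l:local} is proved by an argument from \cite{AHMTT} and \cite{H}. All of these steps
are carried out in full below.

\section{Preliminaries\label{s2}}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on the parameters allowed in
Theorem~\ref{t:main}. Decreasing $\alpha$ preserves \eqref{eq:smooth}, so we assume that
$0<\alpha<1$. We denote by $[h]_Q$ the mean of $h$ over a cube $Q$, by $\ell(Q)$ the side length
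of $Q$, and by $M$ the uncentered Hardy-Littlewood maximal operator over cubes.

Fix a dyadic cube $Q_0$. For $k\geq0$, let $\D_k$ consist of its dyadic subcubes of side
$2^{-k}\ell(Q_0)$, and let $\D=\bigcup_k\D_k$. The set of children of $Q$ is $\ch(Q)$.
For $Q,R\in\D_k$ we put
$$\omega(Q,R)=\left(1+\frac{\dist(Q,R)}{\ell(Q)}\right)^{-n-\alpha}.$$
A sum over $R$ always runs over the cubes of $\D$ of the same size as $Q$. Those with
$\dist(Q,R)<2^j\ell(Q)$ lie in a cube of measure $C2^{jn}|Q|$ that contains $Q$. Summing over
$j\geq0$, we obtain
\begin{equation}\label{eq:tail}
\sum_R\omega(Q,R)\int_R|h|\lesssim|Q|\inf_QMh,\qquad\text{and in particular}\quad
\sum_R\omega(Q,R)\lesssim1.
\end{equation}

\begin{lemma}\label{l:off}
Let $Q,R\in\D_k$ be distinct, let $\varphi\in L^2$ be supported in $R$, and let $\psi\in L^2$
be supported in $Q$, with $\int\psi=0$. Then
$$|\langle T\varphi,\psi\rangle|\lesssim\omega(Q,R)\|\varphi\|_2\|\psi\|_2,$$
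and likewise for $T^{\tr}$.
\end{lemma}

\begin{proof}
If $\dist(Q,R)\leq2\sqrt n\,\ell(Q)$, then $\omega(Q,R)\gtrsim1$, and we use \eqref{eq:size} and
\eqref{eq:hardy}. Otherwise we subtract $K(x_Q,y)$ from $K(x,y)$, where $x_Q$ is the center of
$Q$. By \eqref{eq:smooth}, this gives the bound
$C\omega(Q,R)|Q|^{-1}\|\varphi\|_1\|\psi\|_1$, and Cauchy-Schwarz finishes the proof.
\end{proof}

The next lemma compares cubes of one generation by going through their ancestors. Recall that a
pseudometric is a nonnegative symmetric function which vanishes on the diagonal and satisfies the
triangle inequality.

\begin{lemma}\label{l:tree}
Let $d$ be a pseudometric on $\D$, and set
\begin{equation}\label{eq:deltarho}
\delta(Q)=\max_{P\in\ch(Q)}d(P,Q),\qquad
\rho(Q)=\Big(\sum_R\omega(Q,R)\,d(Q,R)^2\Big)^{1/2}.
\end{equation}
Then
$$\sum_{Q\in\D}\rho(Q)^2|Q|\lesssim\sum_{Q\in\D}\delta(Q)^2|Q|.$$
\end{lemma}

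\begin{proof}
Let $Q^{(j)}$ be the $j$th ancestor of $Q$, with $Q^{(0)}=Q$. Join $Q,R\in\D_k$ through their
smallest common ancestor. The triangle inequality and Cauchy-Schwarz give
$$d(Q,R)^2\lesssim\sum_{j\geq0:\ Q^{(j)}\neq R^{(j)}}(j+1)^2
\left(\delta(Q^{(j+1)})^2+\delta(R^{(j+1)})^2\right).$$
Since $\omega(Q,R)|Q|$ is symmetric in $Q$ and $R$, the two terms contribute equally.
Writing $P=Q^{(j)}$, we find that
$$\sum_{Q\in\D}\rho(Q)^2|Q|\lesssim
\sum_{P\in\D\setminus\{Q_0\}}\delta(P^{(1)})^2\sum_{j\geq0}(j+1)^2\sigma_j(P),$$
where $\sigma_j(P)$ is the sum of $\omega(Q,R)|Q|$ over all $Q\subseteq P$ and
$R\subseteq Q_0\setminus P$ of side $\ell=2^{-j}\ell(P)$. For $x\in Q$ and $y\in R$ we have
$|x-y|\lesssim\ell+\dist(Q,R)$, so that
$\omega(Q,R)|Q|\lesssim\ell^\alpha\int_Q\int_R|x-y|^{-n-\alpha}dy\,dx$. As $\alpha<1$,
$$\sigma_j(P)\lesssim\ell^\alpha\int_P\int_{P^c}\frac{dy\,dx}{|x-y|^{n+\alpha}}
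\lesssim\ell^\alpha\int_P\frac{dx}{\dist(x,\partial P)^\alpha}\lesssim2^{-j\alpha}|P|.$$
It remains to sum in $j$, and then over the children $P$ of each cube.
\end{proof}

\section{Proof of Theorem~\ref{t:main} (Local $Tb$ Theorem for singular integrals)\label{s3}}

Since $|b|^2\leq1+|b|^q$, we may take $q=2$. By (iii), we may also divide each test function by
its mean, and so assume that $[b^1_Q]_Q=[b^2_Q]_Q=1$. We shall prove that, for every dyadic cube
$Q_0$,
\begin{equation}\label{eq:goal}
|\langle Tf,g\rangle|\lesssim|Q_0|\qquad\text{whenever }|f|,|g|\leq1_{Q_0}.
\end{equation}

This suffices, by the $T1$ theorem \cite{DJ}. That theorem states that a singular integral
operator is bounded on $L^2$ provided that $T1,T^{\tr}1\in BMO$, and that
$|\langle T\varphi,\psi\rangle|\leq C|B|$ for all cubes $B$ and all
$\varphi,\psi\in C_0^\infty(B)$ which are bounded by $1$ and have gradients bounded by
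$1/\ell(B)$. The norm is controlled by these bounds and those in \eqref{eq:CZ}. Now any cube $B$
is covered by at most $2^n$ disjoint dyadic cubes of comparable size. Estimating the cross terms
by \eqref{eq:hardy}, we see that \eqref{eq:goal} extends to all cubes, which gives the condition
on $\langle T\varphi,\psi\rangle$. It also gives $\int_B|T1_{B^*}|\lesssim|B|$ for the concentric
dilate $B^*=3\sqrt n\,B$, while $T(1-1_{B^*})$ has oscillation $O(1)$ on $B$ by
\eqref{eq:smooth}. Hence $\|T1\|_{BMO}\lesssim1$, and the same applies to $T^{\tr}1$.

We fix $Q_0$, $f$ and $g$ as in \eqref{eq:goal}, and begin by choosing test functions for each
cube of $\D$.

\begin{lemma}\label{l:stop}
There is an $\epsilon\gtrsim1$ with the following property. Each $S\in\D$ contains disjoint
dyadic cubes $P_j$, with $\sum|P_j|\leq(1-\epsilon)|S|$, such that $b=b^1_S$ satisfies
\begin{equation}\label{eq:good}
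|[b]_Q|\geq\tfrac12,\qquad[|b|^2+|Tb|^2]_Q\lesssim1,\qquad
\sum_R\omega(Q,R)\|b\|_{L^2(R)}^2\lesssim|Q|
\end{equation}
for every dyadic $Q\subseteq S$ that is contained in no $P_j$. The same holds for $b^2_S$ and
$T^{\tr}$.
\end{lemma}

\begin{proof}
Set $u=|b|^2+1_S|Tb|^2$ and $E=\{Mu>\lambda\}$. By (i), (ii) and the weak $(1,1)$ bound,
$|E|\lesssim|S|/\lambda$. Let the $P_j$ be the maximal dyadic cubes $P\subseteq S$ such that
either $|[b]_P|<1/2$ or $P\subseteq E$. If $A$ is the union of the $P_j$ with
$|[b]_{P_j}|<1/2$, then
$$|S|=\int_Ab+\int_{S\setminus A}b\leq\tfrac12|S|+C|S\setminus A|^{1/2}|S|^{1/2}.$$
Thus $|S\setminus A|\geq2\epsilon|S|$ for some $\epsilon\gtrsim1$. We fix $\lambda\lesssim1$ so
that $|E|\leq\epsilon|S|$, and obtain $\sum|P_j|\leq|A|+|E|\leq(1-\epsilon)|S|$. A dyadic cube
$Q\subseteq S$ contained in no $P_j$ has $|[b]_Q|\geq1/2$ and $\inf_QMu\leq\lambda$. In view of
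\eqref{eq:tail}, this yields \eqref{eq:good}.
\end{proof}

Apply the lemma to $Q_0$, then to each of the resulting cubes $P_j$, and so on. Let $\cS^1$
consist of $Q_0$ and all the cubes so produced, and construct $\cS^2$ in the same way from
$\{b^2_S\}$ and $T^{\tr}$. Then
\begin{equation}\label{eq:pack}
\sum_{S\in\cS^i}|S|\leq|Q_0|/\epsilon,\qquad i=1,2.
\end{equation}
For $Q\in\D$, let $S_i(Q)$ be the smallest cube of $\cS^i$ that contains $Q$, and set
$$\beta_Q=b^1_{S_1(Q)},\qquad\gamma_Q=b^2_{S_2(Q)}.$$
These functions are supported in $Q_0$, but in general not in $Q$. For every $Q\in\D$, the
estimates \eqref{eq:good} hold for $\beta_Q$ and $T$, and for $\gamma_Q$ and $T^{\tr}$.

We write $Q\sim R$ if $S_i(Q)=S_i(R)$ for $i=1,2$. A cube $Q$ is \emph{regular} if $P\sim Q$ for
all $P\in\ch(Q)$, and \emph{exceptional} otherwise. An exceptional cube has a child in
$\cS^1\cup\cS^2$, so by \eqref{eq:pack},
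\begin{equation}\label{eq:exc}
\sum_{Q\text{ exceptional}}|Q|\lesssim|Q_0|.
\end{equation}

We now define the vector
$$m(Q)=\left([f]_Q,\ [g]_Q,\ [\beta_Q]_Q,\ [\gamma_Q]_Q,\ [\gamma_Q\,T\beta_Q]_Q,\
[\beta_Q\,T^{\tr}\gamma_Q]_Q\right)\in\mathbb{C}^6.$$
By \eqref{eq:good} and Cauchy-Schwarz, its Euclidean norm satisfies $|m(Q)|\lesssim1$. The formula
$$d(Q,R)=|m(Q)-m(R)|+\begin{cases}0,&Q\sim R,\\1,&\text{otherwise},\end{cases}$$
defines a pseudometric on $\D$, and we let $\delta$ and $\rho$ be as in \eqref{eq:deltarho}.
Note that $\delta(Q)\geq1$ if $Q$ is exceptional.

\begin{lemma}\label{l:energy}
We have $\sum_{Q\in\D}\left(\delta(Q)^2+\rho(Q)^2\right)|Q|\lesssim|Q_0|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tree}, we need only consider $\delta$. Put
$$e(Q)=\sum_{P\in\ch(Q)}|m(P)|^2|P|-|m(Q)|^2|Q|.$$
If $Q$ is regular, then $m(Q)$ is the mean of $m$ over the children of $Q$, whence
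$$e(Q)=\sum_{P\in\ch(Q)}|m(P)-m(Q)|^2|P|\geq2^{-n}\delta(Q)^2|Q|.$$
If $Q$ is exceptional, then $\delta(Q)^2|Q|\leq2^ne(Q)+C|Q|$, simply because $m$ is bounded.
The sum of $e(Q)$ over $\D_0\cup\dots\cup\D_k$ telescopes, and is at most
$|Q_0|\sup|m|^2$ for every $k$. Together with \eqref{eq:exc}, this proves the lemma.
\end{proof}

Our remaining task is to dominate $\langle Tf,g\rangle$ by the sum in Lemma~\ref{l:energy}. Set
$$F_Q=\frac{[f]_Q}{[\beta_Q]_Q},\qquad G_Q=\frac{[g]_Q}{[\gamma_Q]_Q},\qquad
H_Q=\frac{[\gamma_Q\,T\beta_Q]_Q}{[\gamma_Q]_Q}.$$
These are quotients of coordinates of $m(Q)$, with denominators of modulus at least $1/2$.
Hence they are bounded, and for all $Q,R\in\D$,
\begin{equation}\label{eq:lip}
|F_Q-F_R|+|G_Q-G_R|+|H_Q-H_R|\lesssim d(Q,R).
\end{equation}
The adapted averages of $f$ and $g$ are
$$f_k=\sum_{Q\in\D_k}F_Q\,\beta_Q1_Q,\qquad g_k=\sum_{Q\in\D_k}G_Q\,\gamma_Q1_Q.$$
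By \eqref{eq:pack}, almost every $x\in Q_0$ lies in only finitely many cubes of $\cS^1$, so that
$\beta_Q$ is the same function for all small $Q\ni x$. Lebesgue's differentiation theorem, with
$|[\beta_Q]_Q|\geq1/2$, then shows that $f_k\to f$ a.e. Moreover
$|f_k|^2\leq4\sum_{S\in\cS^1}|b^1_S|^2$, which is integrable by (i) and \eqref{eq:pack}. Thus
$f_k\to f$ in $L^2$, and similarly $g_k\to g$. Since $K$ is bounded, it follows that
$\langle Tf_k,g_k\rangle\to\langle Tf,g\rangle$. Therefore
\begin{equation}\label{eq:bcr}
\langle Tf,g\rangle=\langle Tf_0,g_0\rangle+\sum_{k\geq0}\left(\I_k+\II_k+\III_k\right),
\end{equation}
where
\begin{gather*}
\I_k=\langle T(f_{k+1}-f_k),g_{k+1}-g_k\rangle,\\
\II_k=\langle Tf_k,g_{k+1}-g_k\rangle,\qquad\III_k=\langle T(f_{k+1}-f_k),g_k\rangle.
\end{gather*}
The first term in \eqref{eq:bcr} equals
$[f]_{Q_0}[g]_{Q_0}\langle Tb^1_{Q_0},b^2_{Q_0}\rangle$, which is $O(|Q_0|)$ by (i) and (ii).
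By Lemma~\ref{l:energy}, \eqref{eq:goal} will follow once we show that
\begin{equation}\label{eq:step}
|\I_k|+|\II_k|+|\III_k|\lesssim\sum_{Q\in\D_k}\left(\delta(Q)^2+\rho(Q)^2\right)|Q|.
\end{equation}

For $Q\in\D_k$, let $\varphi_Q=1_Q(f_{k+1}-f_k)$ and $\psi_Q=1_Q(g_{k+1}-g_k)$. Both have
integral zero, since $f_k$ and $g_k$ have the same integrals as $f$ and $g$ on each cube of
$\D_k$. To estimate them we use the following fact, whose proof we postpone briefly.

\begin{lemma}\label{l:local}
For every $P\in\D$, we have $\|T(\beta_P1_P)\|_2\lesssim|P|^{1/2}$.
\end{lemma}

If $Q$ is regular, then $\varphi_Q=\sum_{P\in\ch(Q)}(F_P-F_Q)\beta_P1_P$, and the coefficients are
$O(\delta(Q))$ by \eqref{eq:lip}. If $Q$ is exceptional, then
$\varphi_Q=\sum_{P\in\ch(Q)}F_P\beta_P1_P-F_Q\beta_Q1_Q$, and the coefficients are again
$O(\delta(Q))$, since $\delta(Q)\geq1$. The function $\psi_Q$ has the same form. Hence
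\eqref{eq:good} and Lemma~\ref{l:local} give
\begin{equation}\label{eq:diff}
\|\varphi_Q\|_2+\|\psi_Q\|_2+\|T\varphi_Q\|_2\lesssim\delta(Q)|Q|^{1/2}.
\end{equation}

We can now dispose of $\I_k=\sum_{Q,R\in\D_k}\langle T\varphi_R,\psi_Q\rangle$. We use
\eqref{eq:diff} for all terms, together with Lemma~\ref{l:off} when $R\neq Q$. Since
$2\delta(Q)\delta(R)\leq\delta(Q)^2+\delta(R)^2$, we obtain from \eqref{eq:tail} that
$$|\I_k|\lesssim\sum_{Q,R\in\D_k}\omega(Q,R)\,\delta(Q)\delta(R)|Q|
\lesssim\sum_{Q\in\D_k}\delta(Q)^2|Q|.$$
Before turning to $\II_k$, we supply the missing proof.

\begin{proof}[Proof of Lemma~\ref{l:local}]
Write $\beta=\beta_P$. The norm over $P^c$ is controlled by \eqref{eq:hardy} and \eqref{eq:good}.
For the norm over $P$, let $h$ be supported in $P$, with $\|h\|_2=1$, and put
$\psi=h-[h]_Pb^2_P$. Then $\int\psi=0$, $|[h]_P|\leq|P|^{-1/2}$, and $\|\psi\|_2\lesssim1$ by (i).
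We have
$$\langle T(\beta1_P),h\rangle=[h]_P\langle\beta1_P,T^{\tr}b^2_P\rangle
+\langle T\beta,\psi\rangle-\sum_{R\neq P}\langle T(\beta1_R),\psi\rangle,$$
where $R$ runs over the generation of $P$. The first two terms are $O(|P|^{1/2})$, by (ii) and
\eqref{eq:good}. By Lemma~\ref{l:off}, the last is at most
$C\sum_R\omega(P,R)\|\beta\|_{L^2(R)}$. This is $O(|P|^{1/2})$ as well, by Cauchy-Schwarz,
\eqref{eq:tail} and \eqref{eq:good}.
\end{proof}

Next, consider $\II_k=\sum_{Q\in\D_k}\langle Tf_k,\psi_Q\rangle$. The function $f_k$ agrees with
$F_Q\beta_Q$ on $Q$, so
\begin{equation}\label{eq:split}
\langle Tf_k,\psi_Q\rangle=F_Q\langle T\beta_Q,\psi_Q\rangle
+\sum_{R\neq Q}\left\langle T\big((F_R\beta_R-F_Q\beta_Q)1_R\big),\psi_Q\right\rangle.
\end{equation}
We have the pointwise bound
$$|F_R\beta_R-F_Q\beta_Q|\lesssim d(Q,R)\left(|\beta_R|+|\beta_Q|\right).$$
Indeed, if $Q\sim R$, then $\beta_Q=\beta_R$ and \eqref{eq:lip} applies, and otherwise
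$d(Q,R)\geq1$. By Lemma~\ref{l:off}, \eqref{eq:diff} and Cauchy-Schwarz, the sum in
\eqref{eq:split} is therefore bounded by a constant times
\begin{multline*}
\delta(Q)|Q|^{1/2}\sum_R\omega(Q,R)\,d(Q,R)
\left(\|\beta_R\|_{L^2(R)}+\|\beta_Q\|_{L^2(R)}\right)\\
\lesssim\delta(Q)|Q|^{1/2}\rho(Q)
\Big(\sum_R\omega(Q,R)\big(\|\beta_R\|^2_{L^2(R)}+\|\beta_Q\|^2_{L^2(R)}\big)\Big)^{1/2}
\lesssim\delta(Q)\rho(Q)|Q|.
\end{multline*}
In the last step we used \eqref{eq:tail}, the second estimate in \eqref{eq:good} for $\beta_R$,
and the third for $\beta_Q$.

Since $F_Q$ is bounded, the first term in \eqref{eq:split} is handled by the estimate
\begin{equation}\label{eq:para}
|\langle T\beta_Q,\psi_Q\rangle|\lesssim\delta(Q)^2|Q|,
\end{equation}
which we now verify. If $Q$ is exceptional, then \eqref{eq:good} and \eqref{eq:diff} give the
bound $C\delta(Q)|Q|$, and $\delta(Q)\geq1$. If $Q$ is regular, then on each child $P$ the
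function $\psi_Q$ is a constant multiple of $\gamma_P$, and $\beta_Q=\beta_P$. The definition of
$H_P$ thus gives $\int_P\psi_Q\,T\beta_Q=H_P\int_P\psi_Q$. As $\int\psi_Q=0$, we conclude that
$$\langle T\beta_Q,\psi_Q\rangle=\sum_{P\in\ch(Q)}(H_P-H_Q)\int_P\psi_Q.$$
By \eqref{eq:lip} and \eqref{eq:diff}, this has modulus at most
$C\delta(Q)\|\psi_Q\|_1\lesssim\delta(Q)^2|Q|$, which proves \eqref{eq:para}. Summing
\eqref{eq:split} over $Q\in\D_k$, we obtain the bound for $\II_k$ in \eqref{eq:step}.

Finally, exchanging $(T,f,\beta_Q)$ with $(T^{\tr},g,\gamma_Q)$ turns $\II_k$ into $\III_k$.
It only permutes the coordinates of $m$, and so leaves $d$ unchanged. Thus $\III_k$ obeys the same
bound. This establishes \eqref{eq:step}, and with it Theorem~\ref{t:main}.\qed

\begin{remark}
The boundedness of $K$ served only to make sense of the pairings and to pass to the limit in
\eqref{eq:bcr}. The same proof therefore bounds the norm of any singular integral operator that
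satisfies (i)--(iii) and is known qualitatively to be bounded on $L^2$. For such an operator, the
kernel representation extends by density and \eqref{eq:hardy} to $L^2$ functions supported in a
cube and in its complement.
\end{remark}

\end{document}
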